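\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,amscd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\dd}{\mathrm d}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The extension domains of the de~Rham complex}
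\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded domains in $\R^n$ from which differential forms can be extended by one linear operator that commutes with the exterior derivative and is bounded at every order of smoothness. If such an operator exists on the Hilbert scale, then there is one that is bounded on all Besov and Triebel--Lizorkin spaces and on $W^{m,p}$ for $1\le p\le\infty$. Up to a cohomological obstruction of finite dimension, the criterion consists of a two-sided corkscrew condition and a filling inequality for cycles. In dimensions two and three, the criterion is the corkscrew condition together with quantitative local acyclicity. In the plane, it says that the boundary consists of finitely many disjoint quasicircles. Weakly Lipschitz domains and quasiballs qualify in every dimension.
\end{abstract}

\maketitle
\tableofcontents

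\section{Introduction}

Extending a differential form is harder than extending its coefficients, because the extension should respect the exterior derivative. Licht~\cite{Licht} has recently shown that the forms on a bounded Lipschitz domain extend to a neighborhood by a single operator that commutes with $\dd$ and is bounded on $B^s_{p,q}$ and $F^s_{p,q}$ for $s\in\R$ and $1<p,q<\infty$. We determine the domains for which this is possible. On all of them we obtain the full range of exponents, including the Lebesgue endpoints.

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain. Function spaces on $\Om$ are defined by restriction. An \emph{extension operator} is a family of linear maps $E:\cS'(\Om,\Lambda^k)\to\cS'(\R^n,\Lambda^k)$, $0\le k\le n$, with $(Eu)|_\Om=u$. We call it \emph{universal} if it is continuous, maps $C^\infty(\cOm)$ continuously into $\cS(\R^n)$, and is bounded from $X(\Om)$ to $X(\R^n)$ for each $X$ in the list
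\begin{equation}\label{eq:spaces}
\begin{gathered}
B^s_{p,q}\quad(s\in\R,\ 0<p,q\le\infty),\qquad F^s_{p,q}\quad(s\in\R,\ 0<p<\infty,\ 0<q\le\infty),\\
W^{m,p}\quad(m\in\mathbb N_0,\ 1\le p\le\infty),\qquad C^m\quad(m\in\mathbb N_0).
\end{gathered}
\end{equation}
A \emph{commuting extension} to an open set $U\supset\cOm$ is a family of linear maps $E:\cS'(\Om,\Lambda^k)\to\mathcal D'(U,\Lambda^k)$ with $(Eu)|_\Om=u$ and $\dd E=E\dd$. We say that it is bounded on $X$, or universal, if $\chi E$ has the corresponding mapping properties for all $\chi\in C_c^\infty(U)$. Restriction to a smooth domain between $\cOm$ and $U$ gives operators of the type considered in~\cite{Licht}.

The geometric conditions involve the sets
\[
\Om':=\R^n\setminus\cOm,\qquad \Om_t:=\{y\in\Om\mid\delta(y)>t\},\qquad D(x,r,R):=\Om_{r/R}\cap B(x,Rr),
\]
where $\delta(y):=\dist(y,\partial\Om)$. A \emph{chain} in an open set is a real normal current with compact support in that set, and $\M$ denotes mass. Polyhedral chains are examples. For a $k$-chain $z$, put $\beta_r(z):=r\M(\partial z)$ if $k\ge1$ and $\beta_r(z):=|z(1)|$ if $k=0$. We call $z$ a \emph{cycle} if $\beta_r(z)=0$.
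\begin{itemize}
\item $\Om$ is \emph{thick} if there is $\kappa>0$ such that, for all $x\in\partial\Om$ and $0<r\le1$, both $\Om\cap B(x,r)$ and $\Om'\cap B(x,r)$ contain a ball of radius $\kappa r$.
\item $\Om$ is \emph{locally acyclic} if for every $R\ge2$ there are $R'\ge R$ and $r_0>0$ such that, for all $x\in\partial\Om$ and $r\le r_0$, every cycle in $D(x,r,R)$ bounds a chain in $D(x,r,R')$.
\item $\Om$ has the \emph{filling property} if there is $a\ge2$ such that the following holds for every $M$ and all $R\ge R_0(M)$. If $x\in\partial\Om$ and $0<r\le R^{-a}$, then for every chain $z$ in $D(x,r,R)$ there is a chain $c$ in $D(x,r,R^a)$ with
\begin{equation}\label{eq:fill}
\M(c)\le R^a r\,\M(z),\qquad \M(z-\partial c)\le R^{-M}\M(z)+R^a\beta_r(z).
\end{equation}
\end{itemize}
The last condition lets us fill a cycle at polynomial cost, up to an error smaller than any power. Our main results are the following.

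\begin{theorem}\label{thm:main}
For a bounded domain $\Om\subset\R^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is an extension operator $E$ such that $E$ and $\dd E-E\dd$ are bounded from $H^s(\Om)$ to $H^s(\R^n)$ for all $s\in\Z$.
\item[(b)] $\Om$ is thick and has the filling property.
\item[(c)] There is a universal extension operator $E$ such that $\dd E-E\dd$ has finite rank, takes values in $\cS(\R^n)$, and vanishes on $\dd\cS'(\Om)$.
\end{enumerate}
Moreover, for an open set $U\supset\cOm$, the following are equivalent.
\begin{enumerate}
\item[(a$'$)] There is a commuting extension to $U$ that is bounded on $H^s$ for all $s\in\Z$.
\item[(b$'$)] Condition \textup{(b)} holds, and every closed form in $C^\infty(\cOm)$ extends to a smooth closed form on $U$.
\item[(c$'$)] There is a universal commuting extension to $U$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:geom}
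Let $\Om\subset\R^n$ be a bounded domain.
\begin{enumerate}
\item[(i)] Suppose that $\Om$ is thick and locally acyclic. Then a universal commuting extension to an open set $U\supset\cOm$ exists if and only if the restriction $H^k_{\dR}(U)\to H^k_{\dR}(\Om)$ is onto for all $k$. Such sets $U$ exist.
\item[(ii)] If $n\le3$, then \textup{(a$'$)} or \textup{(c$'$)} holds for some $U$ if and only if $\Om$ is thick and locally acyclic.
\item[(iii)] If $n=2$, this is the case if and only if $\partial\Om$ is a finite union of disjoint quasicircles.
\end{enumerate}
\end{theorem}

Lipschitz domains, weakly Lipschitz domains, and quasiballs are thick and locally acyclic; see Lemma~\ref{lem:qs}. For $n\ge4$, we do not decide whether (b) forces local acyclicity, nor whether it forces (b$'$) for some $U$.

\subsection{Universal extensions}

For scalar fields, Rychkov~\cite{Rychkov} treats all Besov and Triebel--Lizorkin spaces on Lipschitz domains with one operator. Rogers~\cite{Rogers} treats all $W^{m,p}$ on the uniform domains of Jones~\cite{Jones}. Triebel~\cite{Triebel08}, from whom we borrow the word \emph{thick}, constructs extensions under closely related conditions, with operators that depend on the parameter range. The role of quasicircles in planar Sobolev extension is classical~\cite{GLV,Jones}.

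For differential forms, the operator of Hiptmair, Li, and Zou~\cite{HLZ} preserves Sobolev regularity but does not commute with $\dd$ globally. Reflection across a weakly Lipschitz boundary commutes with $\dd$ but loses higher regularity~\cite{Licht19}. Nilsson and Pitassi~\cite{NP} construct commuting extensions for the $L^2$ complex, modulo harmonic forms, and they note that the condition in Theorem~\ref{thm:geom}(i) is necessary. Divergence-free extensions are due to Kato, Mitrea, Ponce, and Taylor~\cite{KMPT} for $1<p<\infty$. Gmeineder and Schiffer~\cite{GS} reach $p=1$ and $p=\infty$, with separate operators for $L^p$ and $W^{1,p}$, and they give counterexamples with cusps. All these constructions for forms assume a Lipschitz or weakly Lipschitz boundary. Irving~\cite{Irving} extends measure-valued fields from rougher sets, without linearity.

\subsection{Regular decompositions}

Licht combines Rychkov's operator with the potential operators of Costabel and McIntosh~\cite{CM}. On Lipschitz domains, his argument also covers the remaining Besov and Triebel--Lizorkin exponents. It does not give $W^{m,1}$ or $W^{m,\infty}$, where those potentials fail to gain a derivative. The potentials are built from star-shaped patches, which our domains need not have. We therefore construct an almost commuting extension first and derive a regular decomposition from it. The final formula~\eqref{eq:final} is Licht's.

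\subsection{Construction and context}

We work in the algebra of almost diagonal operators of Frazier, Jawerth, and Meyer~\cite{FJ,Meyer}. Thickness yields a scalar extension in this algebra, through a moment problem solved in the manner of Boas~\cite{Boas}. The adjoint of its commutator with $\dd$ sends wavelets to cycles. Filling these cycles corrects the operator, one degree at a time. The endpoint bounds then follow from the support of the kernel. For the converse, we localize a parametrix and iterate it.

Local acyclicity is a variant of the higher-order uniformity of Alestalo, V\"ais\"al\"a, Heinonen, and Yang~\cite{AV,HY}. We exploit it by the method of acyclic carriers. Theorem~\ref{thm:geom}(ii) rests on the unimodularity of boundary matrices in extreme degrees; compare~\cite{DHK}.

\subsection{Organization of the manuscript}

Section~\ref{sec:spaces} introduces the operator algebra, and Section~\ref{sec:scalar} constructs the scalar extension. Section~\ref{sec:chains} contains the geometry. Section~\ref{sec:decomp} establishes the regular decomposition. Both main theorems are proved in Section~\ref{sec:ext}, and Section~\ref{sec:vec} gives consequences in vector calculus.

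\subsection*{Notation}

A quantity is $O(\eps^\infty)$ if it is at most $C_N\eps^N$ for every $N$. The unit point mass at $y$ is $[y]$. We use the Schwartz seminorms $|g|_N:=\max_{|\gamma|\le N}\sup_y(1+|y|)^N|\partial^\gamma g(y)|$. Forms are identified with currents through the Euclidean inner product. Thus the boundary operator $\partial$ is the formal adjoint of $\dd$, it vanishes in degree zero, and $\partial\dd+\dd\partial=-\Delta$.

\section{Function spaces and almost diagonal operators}\label{sec:spaces}

The spaces~\eqref{eq:spaces} on $\R^n$ are the usual ones; $C^m$ consists of the functions with bounded, uniformly continuous derivatives up to order $m$. On $\Om$, they carry the quotient quasi-norms. The spaces $\cS'(\Om)$ and $C^\infty(\cOm)$ are the corresponding quotients of $\cS'(\R^n)$ and $\cS(\R^n)$. We write $H^s=B^s_{2,2}$ and usually omit the target $\Lambda^k$. For the intrinsic Sobolev spaces, see Remark~\ref{rem:uniform}.

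Consider a family of Schwartz forms $f_i$ with centers $x_i\in\R^n$ and scales $h_i\in(0,1]$, and put $\tilde f_i:=h_i^{n/2}f_i(x_i+h_i\,\cdot)$. It is a \emph{bump family} if $(\tilde f_i)$ is bounded in $\cS$. A bump family is \emph{molecular} if each moment $\int y^\alpha\tilde f_i$ is $O(h_i^\infty)$, and \emph{negligible} if each seminorm $|\tilde f_i|_N$ is $O(h_i^\infty)$.

Let $(\psi_\lambda)$ be the real inhomogeneous Meyer wavelet basis of $L^2(\R^n,\Lambda^k)$, with centers $x_\lambda$ and dyadic scales $h_\lambda\le1$. It is a bump family, and all moments of $\psi_\lambda$ vanish if $h_\lambda<1$. Let $\cA^m$ be the class of operators given by matrices with
\[
|\langle T\psi_\lambda,\psi_\mu\rangle|\le C_N\,h_\lambda^{-m}\Big(\frac{h_\lambda}{h_\mu}+\frac{h_\mu}{h_\lambda}+\frac{|x_\lambda-x_\mu|}{h_\lambda+h_\mu}\Big)^{-N}\qquad\text{for all }N,
\]
and let $\cA^{-\infty}:=\bigcap_m\cA^m$. We recall the standard facts.

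\begin{proposition}\label{prop:A}
\begin{enumerate}
\item[(i)] $\cA^m$ is closed under adjoints, and $\cA^m\cA^{m'}\subset\cA^{m+m'}$. Each $T\in\cA^m$ is continuous on $\cS$ and on $\cS'$. It maps $B^s_{p,q}$ to $B^{s-m}_{p,q}$ and $F^s_{p,q}$ to $F^{s-m}_{p,q}$ for all parameters in~\eqref{eq:spaces}.
\item[(ii)] $T\in\cA^m$ if and only if $(h_\lambda^mT\psi_\lambda)$ is molecular, and $T\in\cA^{-\infty}$ if and only if $(T\psi_\lambda)$ is negligible. If $(T\psi_\lambda)$ and $(T^*\psi_\lambda)$ are bump families, then $T\in\cA^0$.
\item[(iii)] The kernel of $T\in\cA^0$ is smooth off the diagonal, with $|\nabla^jK(x,y)|\lesssim|x-y|^{-n-j}$. An operator lies in $\cA^{-\infty}$ if and only if its kernel is smooth and each derivative is $O((1+|x-y|)^{-\infty})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the theory of almost diagonal matrices, combined with the wavelet description of the spaces~\cite{FJ,FJW,Meyer,Triebel06}. For (ii), pair two bumps and apply Taylor's formula to the one of larger scale. This gives the matrix estimate whenever the one of smaller scale is molecular. Conversely, sum the wavelet expansion of $T\psi_\lambda$; only the terms with $h_\mu=1$ contribute to its moments. For (iii), sum $K(x,y)=\sum_\lambda T\psi_\lambda(x)\otimes\psi_\lambda(y)$ level by level. The converse statement for $\cA^{-\infty}$ follows from Taylor's formula.
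\end{proof}

In particular, Fourier multipliers with symbols in $S^m_{1,0}$ lie in $\cA^m$, and multiplication by a test function lies in $\cA^0$.

We say that $T$ \emph{reads in} $\Om$ if $Tu=0$ whenever $u|_\Om=0$. Such an operator is identified with the induced map on $\cS'(\Om)$. An \emph{extension projector} is an operator $Q\in\cA^0$ that reads in $\Om$ and satisfies $(Qu)|_\Om=u|_\Om$ for all $u$.

\section{Universal extension operators on thick domains}\label{sec:scalar}

Throughout this section, $\Om$ is thick. Then $\partial\Om=\partial\Om'$, and this set has measure zero by the Lebesgue density theorem. We first solve a moment problem on either side of the boundary.

\begin{lemma}\label{lem:moment}
Let $(w_m)$ be positive numbers. There are constants $C_N$ and integers $m(h)\ge-1$, increasing to $\infty$ as $h\downarrow0$, with the following property. For $V\in\{\Om,\Om'\}$, $x\in\partial\Om$, and $0<h\le1$, there are $g_\alpha\in C_c^\infty((V-x)/h)$, $|\alpha|\le m(h)$, that are dual to the monomials $y^\beta$, $|\beta|\le m(h)$, and satisfy
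\[
\sum_\alpha w_{|\alpha|}\,|g_\alpha|_N\le C_N\qquad\text{for all }N.
\]
\end{lemma}

\begin{proof}
We will choose radii $1\le R_0<R_1<\dots\to\infty$, independently of $V,x,h$. Let $m(h)$ be the largest $m$ with $R_mh\le1$, or $-1$ if there is none. For $m\le m(h)$, the set $(V-x)/h$ contains a ball of radius $\kappa R_m$ inside $B(0,R_m)$. Let $\phi_m$ be a standard mollifier supported in that ball. Put $\Pi_{-1}:=0$ and
\[
\Theta_mu:=\sum_{|\beta|=m}\frac{y^\beta}{\beta!}\int\phi_m\,\partial^\beta u,\qquad \Pi_m:=\Pi_{m-1}+(1-\Pi_{m-1})\Theta_m .
\]
Then $1-\Pi_m=(1-\Pi_{m-1})(1-\Theta_m)$, and $1-\Theta_m$ removes the leading part of a polynomial of degree $m$. Hence $\Pi_m$ is a projection onto the polynomials of degree at most $m$. Define $g_\alpha$ by $\Pi_{m(h)}u=\sum_\alpha y^\alpha\int g_\alpha u$.

Step $m$ adds to each $g_\alpha$, $|\alpha|\le m$, a combination of the functions $\partial^\beta\phi_m$, $|\beta|=m$. The coefficients are bounded in terms of $m,\kappa,R_0,\dots,R_{m-1}$, while $|\partial^\beta\phi_m|_m\le C(m,\kappa)R_m^{-n}$. Choose $R_m$ so large that the weighted sum of the $|\cdot|_m$-norms of these increments is at most $2^{-m}$. For fixed $N$, the steps $m\ge N$ then contribute at most $2$, and the finitely many others a bounded amount.
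\end{proof}

\begin{theorem}\label{thm:scalar}
A thick domain has an extension projector $Q_0$ on scalar fields.
\end{theorem}

\begin{proof}
Let $h_j:=2^{-j}$ for $j\ge0$. Apply Lemma~\ref{lem:moment} with $w_m=12^m$, and put $m_j:=m(h_j)$. All cutoff functions at level $j$ will have derivatives of order $l$ bounded by $C_lh_j^{-l}$. Choose a maximal $h_j$-separated set $\{x_b\}\subset\partial\Om$ and functions $\chi_b\in C_c^\infty(B(x_b,6h_j))$ whose sum is $1$ on $\{\delta\le4h_j\}$. With the functions $g_{b,\alpha}$ that belong to $\Om$, $x_b$, and $h_j$, define
\[
L_ju(x):=\sum_b\chi_b(x)\sum_{|\alpha|\le m_j}\Big(\frac{x-x_b}{h_j}\Big)^\alpha\int g_{b,\alpha}(y)\,u(x_b+h_jy)\,dy .
\]
Define $L_j'$ in the same way for $\Om'$. Both operators reproduce polynomials of degree at most $m_j$ on $\{\delta\le4h_j\}$. Their kernels satisfy, uniformly in $j$,
\begin{equation}\label{eq:kernel}
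|\nabla^lK_j(x,y)|\le C_{l,N}\,h_j^{-n-l}(1+|x-y|/h_j)^{-N}.
\end{equation}
The operator $L_j$ reads in $\Om$, and $L_j'^*u$ is supported in $\Om'$.

Let $\theta_j\in C_c^\infty(\Om_{h_j})$ equal $1$ on $\Om_{2h_j}$. Let $\omega_j$ equal $1$ on $\cOm$ and be supported within distance $h_j$ of $\Om$. Set
\[
U_j:=\theta_j+(1-\theta_j)L_j,\qquad T_j:=(1-L_j'^*)\,\omega_j\,(U_{j+1}-U_j),\qquad Q_0:=\omega_0U_0+\sum_{j\ge0}T_j .
\]
Let $p$ be a polynomial of degree at most $m_j$. Then $U_jp=U_{j+1}p=p$ on the support of $\omega_j$, so $T_jp=0$. The values of $\omega_j(U_{j+1}-U_j)$ are supported in $\{\delta\le2h_j\}$, where $(1-L_j')p$ vanishes, so $T_j^*p=0$. Moreover,
\[
T_j=(\theta_{j+1}-\theta_j)+B_j,\qquad \omega_0U_0=\theta_0+B_{-1},
\]
where the kernel of $B_j$ satisfies~\eqref{eq:kernel}, with $h_{-1}:=1$.

Let $f$ be a bump with center $x_f$ and scale $h_l$, and let $j\ge l$. To estimate $\partial^\gamma T_jf(x)$, subtract from $f$ a Taylor polynomial at $x$. For all $\gamma$ and $N$, we obtain
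\begin{equation}\label{eq:taylor}
|\partial^\gamma T_jf(x)|\lesssim2^{-N|j-l|}\,h_l^{-n/2-|\gamma|}\,(1+|x-x_f|/h_l)^{-N}.
\end{equation}
For the finitely many $j$ at which $m_j$ is too small for this argument, the factor $2^{-N|j-l|}$ is bounded below and no cancellation is needed. The same estimate holds for $T_j^*$. Taking $l=0$, we see that the series for $Q_0$ and $Q_0^*$ converge on $\cS$, and hence weakly on $\cS'$.

If $h_\lambda=h_l$, then
\[
Q_0\psi_\lambda=\theta_l\psi_\lambda+\sum_{-1\le j<l}B_j\psi_\lambda+\sum_{j\ge l}T_j\psi_\lambda .
\]
By the vanishing moments of $\psi_\lambda$, the terms $B_j\psi_\lambda$ also obey~\eqref{eq:taylor}. Thus $(Q_0\psi_\lambda)$ is a bump family. So is $(Q_0^*\psi_\lambda)$, by the same argument, and therefore $Q_0\in\cA^0$.

Every term of $Q_0$ reads in $\Om$. On $\Om$, the partial sums of $Q_0u$ telescope to $U_Ju$, which equals $u$ on $\Om_{2h_J}$. Hence $Q_0$ is an extension projector.
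\end{proof}

We let $Q_0$ act on forms componentwise.

\section{Chains and fillings}\label{sec:chains}

Chains compute the real singular homology of open sets~\cite{Federer}. Let $\phi_\eps$ be a standard mollifier supported in $B(0,\eps)$. Averaging the homotopy formula over translations gives
\begin{equation}\label{eq:moll}
z-\phi_\eps*z=\partial A_\eps z+A_\eps\partial z,
\end{equation}
where $A_\eps$ is convolution with a matrix-valued measure of mass $O(\eps)$ supported in $B(0,\eps)$. After translating and dilating so that $x=0$ and $r=1$, we write $D(R):=D(0,1,R)$.

\subsection{Filling molecules}

\begin{proposition}\label{prop:mol}
Let $\Om$ be thick with the filling property. Let $(z_i)$ be a molecular family of $k$-forms supported in $\cOm$ such that $(h_i\partial z_i)$ is negligible. Suppose that $\|z_i\|_2=O(\sigma_i^{-\infty})$, where $\sigma_i:=1+\delta(x_i)/h_i$. Then there is a molecular family of forms $c_i\in C_c^\infty(\Om,\Lambda^{k+1})$ such that $(z_i-h_i\partial c_i)$ is negligible.
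\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $x_i\in\partial\Om$.} By interpolation, every Schwartz seminorm of $\tilde z_i$ is $O(\sigma_i^{-\infty})$. So every moment of $\tilde z_i$ and every seminorm of $\partial\tilde z_i$ is $O((h_i/\sigma_i)^\infty)$. These are countably many estimates. A diagonal argument gives a positive function $g$, growing faster than any power, such that they all remain true for $g(\sigma_i)z_i$. Moving $x_i$ to a nearest boundary point changes the bounds on seminorms and moments only by powers of $\sigma_i$. It therefore suffices to treat $g(\sigma_i)z_i$ with the new centers and to divide the result by $g(\sigma_i)$.

We now rescale and omit $i$. Thus $0\in\partial\Om$, the form $z$ is bounded in $\cS$, and~\eqref{eq:fill} is available with $r=1$ whenever $R^ah\le1$. All estimates are uniform in the family.

\emph{Step 2: a bump primitive.} Fix a large $R_1$, and let $R_{j+1}:=R_j^{a+1}$. Choose integers $M_j\ge1$ that tend to infinity and satisfy $R_j\ge R_0(M_j)$. Let $J$ be the last index with $R_J^ah\le1$. If there is none, then $h$ is bounded below and $c=0$ will do.

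Choose $\chi_j\in C_c^\infty(D(R_j))$, equal to $1$ on $D(R_j/4)$, with $|\partial^\gamma\chi_j|\lesssim R_j^{|\gamma|}$. Since $z$ vanishes to infinite order on $\partial\Om=\partial\Om'$, all seminorms of $(1-\chi_j)z$ are $O(R_j^{-\infty})$. For $j\le J$, we have $h\le R_j^{-1}$. So all seminorms of $\partial(\chi_jz)$, and also $\beta_1(\chi_jz)$, are $O(R_j^{-\infty})$.

We construct $c_1,\dots,c_J$ recursively such that $y_j:=\chi_jz-\partial(c_1+\dots+c_{j-1})$ is a smooth chain in $D(R_j)$. Note that $\partial y_j=\partial(\chi_jz)$ and $\beta_1(y_j)=\beta_1(\chi_jz)$. Let $c_j'$ fill $y_j$ as in~\eqref{eq:fill}, with $R=R_j$ and $M=M_j$. With $\eps:=R_j^{-a}/2$, put
\[
c_j:=\phi_\eps*c_j'+A_\eps y_j .
\]
This is a smooth chain in $D(2R_j^a)\subset D(R_{j+1})$. By~\eqref{eq:moll},
\begin{equation}\label{eq:rec}
y_{j+1}=\phi_\eps*(y_j-\partial c_j')+A_\eps\partial y_j+(\chi_{j+1}-\chi_j)z .
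\end{equation}
Consequently $\M(y_{j+1})\le R_j^{-M_j}\M(y_j)+O(R_j^{-\infty})$. This shows first that the masses $\M(y_j)$ are bounded, and then that they are $O(R_j^{-\infty})$. Differentiating the mollifier costs only powers of $R_j$. So~\eqref{eq:rec} shows that every seminorm of $y_j$, and then of $c_j$, is $O(R_j^{-\infty})$.

Hence $c:=\sum_{j\le J}c_j$ is bounded in $\cS$. The remainder $z-\partial c=(1-\chi_{J+1})z+y_{J+1}$ is negligible, because $R_{J+1}^a>1/h$.

\emph{Step 3: the moments.} Let $\mathsf k$ be the Poincar\'e homotopy with pivot $0$. It preserves polynomial forms, and $p=\dd\mathsf kp+\mathsf k\dd p$ in positive degrees. For each monomial $(k+2)$-form $q$, the numbers $\langle c,\mathsf kq\rangle$ are bounded over the family. Use these bounds as weights in Lemma~\ref{lem:moment}. We obtain $e\in C_c^\infty(\Om,\Lambda^{k+2})$, bounded in $\cS$, with $\langle e,q\rangle=\langle c,\mathsf kq\rangle$ whenever $q$ has polynomial degree at most $m(h)$. For a fixed polynomial $(k+1)$-form $p$ and small $h$,
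\[
\langle c-\partial e,p\rangle=\langle c,p-\mathsf k\dd p\rangle=\langle\partial c,\mathsf kp\rangle=\langle z,\mathsf kp\rangle+O(h^\infty)=O(h^\infty).
\]
Thus $c-\partial e$ is the required family.
\end{proof}

\subsection{Locally acyclic domains}

In this subsection, $\Om$ is thick and locally acyclic. We first make the fillings linear and bounded.

\begin{lemma}\label{lem:sigma}
For every $R$ there are $R'',C,r_0$ such that, for $x\in\partial\Om$ and $r\le r_0$, there is a linear map $\Sigma$ from cycles in $D(x,r,R)$ to chains in $D(x,r,R'')$ with $\partial\Sigma z=z$ and $\M(\Sigma z)\le Cr\M(z)$.
\end{lemma}

\begin{proof}
Rescale, and take $R'$ from the definition. Let $K$ be the union of the closed cubes that meet $D(2R')$, in a fixed grid whose cubes have diameter $1/(16R')$. Only finitely many sets $K$ occur. For each of them, fix a smoothly bounded open set $O\supset K$ within distance $1/(16R')$ of $K$. Then $\overline O\subset D(4R')$.

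By Hodge theory, $\partial$ has closed range in $L^2$ on the forms supported in $\overline O$. So the primitive of minimal norm defines a bounded linear operator $\Sigma_O$ on that range. Let $\eps:=1/(2R')$. A cycle $z$ in $D(R)$ bounds in $D(R')$, so $\phi_\eps*z$ bounds a smooth chain in $O$. Put $\Sigma z:=A_\eps z+\Sigma_O(\phi_\eps*z)$.
\end{proof}

Next, we push chains away from the boundary. Let $U_t:=\{y\mid\dist(y,\Om)<t\}$ and $\N_t(z):=\M(z)+t\M(\partial z)$.

\begin{lemma}\label{lem:push}
There is $C$ such that, for all small $t$, there are linear maps $\rho_t$ on the chains in $U_t$ and $\Gamma_t$ on the chains in $\Om_t$ with the following properties.
\begin{enumerate}
\item[(i)] $\rho_tz$ is a chain in $\Om_{2t}$, and $\partial\rho_t=\rho_t\partial$. In degree zero, $(\rho_tz)(1)=z(1)$.
\item[(ii)] $\Gamma_tz$ is a chain in $\Om_{t/C}$, and $z-\rho_tz=\partial\Gamma_tz+\Gamma_t\partial z$.
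\item[(iii)] Both maps move supports by at most $Ct$. For chains in $\Om_{Ct}$, we have $\rho_tz=z$ and $\Gamma_tz=0$.
\item[(iv)] $\M(\rho_tz)\le C\N_t(z)$ and $\M(\Gamma_tz)\le Ct\N_t(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition of unity $(\chi_b)$ subordinate to balls $b$ of a small radius $\tau$, with bounded overlap and $|\nabla\chi_b|\lesssim1/\tau$. Then $\sum_b\N_\tau(\chi_bz)\lesssim\N_\tau(z)$. Call $b$ \emph{$k$-deep} if $b\subset\Om_{(2k+1)\tau}$. In that case, every ball that meets $b$ is $(k-1)$-deep. Any other ball that meets $U_\tau$ lies within $O(\tau)$ of a point $x_b\in\partial\Om$.

By induction on $k$, define $\rho z:=\sum_b\rho_b(\chi_bz)$ for $k$-chains $z$ in $U_\tau$. For a $k$-chain $f$ in $b\cap U_\tau$, we set
\[
\rho_bf:=\begin{cases}f&\text{if $b$ is $k$-deep},\\ f(1)\,[y_b]&\text{otherwise, if }k=0,\\ \Sigma\rho\,\partial f&\text{otherwise, if }k\ge1.\end{cases}
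\]
Here $y_b$ is the center of a ball of radius $\kappa\tau$ in $\Om\cap B(x_b,\tau)$. In the last case, the induction hypothesis makes $\rho\,\partial f$ a cycle in $D(x_b,\tau,R_k)$, with $R_k$ independent of $b$ and $\tau$. We use the map $\Sigma$ of Lemma~\ref{lem:sigma} for that set. In all cases $\partial\rho_bf=\rho\,\partial f$ and $\M(\rho_bf)\lesssim\N_\tau(f)$. Hence $\rho$ commutes with $\partial$ and moves supports by $O(\tau)$. Its values are chains in $\Om_{c\tau}$, where $c\in(0,1)$ is independent of $\tau$. Put $t:=c\tau/2$ and $\rho_t:=\rho$.

Similarly, define $\Gamma_tz:=\sum_b\Gamma_b(\chi_bz)$. For a $k$-chain $f$ in $b\cap\Om_t$, let $\Gamma_bf:=0$ if $b$ is $k$-deep, and otherwise
\[
\Gamma_bf:=\Sigma(f-\rho_bf-\Gamma_t\partial f).
\]
The argument of $\Sigma$ is a cycle by (i) and by (ii) in degree $k-1$. It lies in $D(x_b,\tau,R_k')$ for a fixed $R_k'$. In both cases $f-\rho_bf=\partial\Gamma_bf+\Gamma_t\partial f$. Summing over $b$ gives (ii). Properties (iii) and (iv) hold by construction.
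\end{proof}

We iterate these maps. Let $t$ be small and $t_l:=2^{-l}t$. For a chain $z$ in $\Om$, put
\[
\rho^tz:=\rho_{t_0}\rho_{t_1}\cdots\rho_{t_i}z,\qquad \Gamma^tz:=\sum_{l=0}^i\Gamma_{t_l}\rho_{t_{l+1}}\cdots\rho_{t_i}z .
\]
By (iii), these do not depend on $i$ once $i$ is large. Both maps move supports by $O(t)$, the chain $\rho^tz$ lies in $\Om_{2t}$, and
\begin{equation}\label{eq:iter}
z-\rho^tz=\partial\Gamma^tz+\Gamma^t\partial z .
\end{equation}
If $z$ is a chain in $\Om_s$ with $s\le t$, then only $\log_2(t/s)+O(1)$ factors act nontrivially. With a new constant $C$, it follows that $\Gamma^tz$ is a chain in $\Om_{s/C}$ and
\begin{equation}\label{eq:poly}
\N_t(\rho^tz)+t^{-1}\N_t(\Gamma^tz)\lesssim(t/s)^C\,\N_t(z).
\end{equation}
Here $\partial\Gamma^tz$ is estimated through~\eqref{eq:iter}.

\begin{proposition}\label{prop:LA}
A thick, locally acyclic domain has the filling property. Moreover:
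\begin{enumerate}
\item[(i)] For small $t$, every class in $H^k_{\dR}(\Om)$ is represented by the restriction of a closed current on $U_t$.
\item[(ii)] If $\eta\in C^\infty(\cOm)$ is exact on $\Om$, then $\eta\in\dd\cS'(\Om)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ be a $k$-chain in $D(x,r,R)$. We may assume that $\beta_r(z)\le\M(z)$, since otherwise $c=0$ satisfies~\eqref{eq:fill}. Put $t:=Rr$, which is small if $r\le R^{-2}$ and $R$ is large. Then $w:=\rho^tz$ is a chain in $D(x,t,C')$ for a fixed $C'$. Let $w':=\Sigma\partial w$ if $k\ge1$. If $k=0$, let $w':=z(1)[y]$ with $y\in D(x,t,C')$. Then $w-w'$ is a cycle, and
\[
c:=\Gamma^tz+\Sigma(w-w')\qquad\text{satisfies}\qquad z-\partial c=\Gamma^t\partial z+w'.
\]
Apply~\eqref{eq:poly} with $s=r/R$ to $z$ and to $\partial z$. This gives~\eqref{eq:fill} for a suitable $a$, even without the term $R^{-M}\M(z)$.

Now fix a small $t$. For a smooth form $\eta$ on $\Om$, define a current $\tilde\eta$ on $U_t$ by $\langle\tilde\eta,f\rangle:=\langle\eta,\rho_tf\rangle$. The map $\eta\mapsto\tilde\eta$ commutes with $\dd$. On chains in $\Om$, the operator $\Gamma:=(1-\rho_t)\Gamma^{t/2}+\Gamma_t\rho^{t/2}$ satisfies $1-\rho_t=\partial\Gamma+\Gamma\partial$. So for closed $\eta$,
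\[
\eta-\tilde\eta|_\Om=\dd v,\qquad\text{where}\quad\langle v,f\rangle:=\langle\eta,\Gamma f\rangle .
\]
This proves (i).

For (ii), suppose that $\eta$ is bounded, and split $f\in C_c^\infty(\Om)$ smoothly into the layers $\delta\approx2^{-j}$. Since $f$ vanishes to infinite order on $\partial\Om$, the $j$-th piece has $\N_t$-norm $O(2^{-j(m-1)}\|f\|_{C^m})$ for every $m$. By~\eqref{eq:poly}, $|\langle v,f\rangle|\lesssim\|f\|_{C^m}$ for large $m$. So $v\in\cS'(\Om)$ by the Hahn--Banach theorem. If $\eta=\dd v_0$ with $v_0$ smooth on $\Om$, then $\eta=\dd(v+\tilde v_0|_\Om)\in\dd\cS'(\Om)$.
\end{proof}

\subsection{Low dimensions and examples}

\begin{proposition}\label{prop:low}
If $n\le3$, then the filling property implies local acyclicity.
\end{proposition}

\begin{proof}
Let $n\le3$. Then the reduced real homology of a finite subcomplex of a cubical grid in $\R^n$ is spanned by cellular cycles with coefficients in $\{0,\pm1\}$. In degree $0$, take differences of vertices. In degree $1$, take simple closed edge paths. In degree $2$, take boundaries of bounded complementary components.

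Rescale, and let $C$ denote constants that depend only on $n$. Let $K(R)$ be the union of the closed cubes that meet $D(R)$, in a grid whose cubes have diameter $1/(2R)$. Then $D(R)\subset K(R)\subset D(2R)$. Put $R_1:=(2R)^a$. It suffices to show, for large $R$ and $r\le1/R_1$, that each of the above generators $z$ for $K(R)$ bounds in $K(2R_1)$. We have $\M(z)\le R^C$. By~\eqref{eq:fill}, there is a chain $c$ in $D(R_1)$ with $\M(z-\partial c)\le R^{C-M}$.

Suppose that $z$ does not bound in $K(2R_1)$. By Alexander duality, it has nonzero linking number with a cycle $\gamma$ in the complement. That complement retracts by deformation onto a subcomplex of the dual grid inside a cube of side $O(R_1)$. So we may take $\gamma$ to have coefficients in $\{0,\pm1\}$ and mass at most $R_1^C$. Its distance from $D(R_1)$ is at least $1/(2R_1)$. The linking number is an integer, and the Gauss integral gives
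\[
1\le|\operatorname{link}(z,\gamma)|=|\operatorname{link}(z-\partial c,\gamma)|\lesssim R_1^{n-1}\,\M(\gamma)\,\M(z-\partial c)\lesssim R^{Ca-M}.
\]
This is impossible if $M>Ca$ and $R$ is large.
\end{proof}

\begin{remark}\label{rem:uniform}
In any dimension, the filling property implies that $D(x,r,R)$ lies in one component of $D(x,r,R^a)$ for large $R$ and small $r$. Otherwise, take $z=[y_1]-[y_2]$ with points in different components; then $\M(z-\partial c)\ge1$ for every admissible $c$. This is the Harnack chain condition at small scales, and at large scales that condition follows from connectedness. With thickness, it makes $\Om$ a uniform domain~\cite{AHMNT}. By Jones' theorem~\cite{Jones}, our spaces $W^{m,p}(\Om)$ then agree with the intrinsic ones.
\end{remark}

\begin{lemma}\label{lem:qs}
Suppose that every point of $\partial\Om$ has a neighborhood $W$ and a quasisymmetric homeomorphism $\Phi$ from $W$ onto a ball that maps $W\cap\Om$ onto an open half ball. Then $\Om$ is thick and locally acyclic.
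\end{lemma}

\begin{proof}
Finitely many charts cover $\partial\Om$. Let $x\in\partial\Om$, let $r$ be small in terms of $R$, and put $r':=|\Phi(x+re_1)-\Phi(x)|$ in a suitable chart. Both $\Phi$ and $\Phi^{-1}$ distort ratios of distances in a controlled way. Hence
\[
\Phi(D(x,r,R))\subset D^+(\Phi(x),r',R_1)\subset\Phi(D(x,r,R')),
\]
where $D^+$ refers to the half-space, and $R_1$ and $R'$ depend only on $R$ and the charts. The set in the middle is convex, so $\Om$ is locally acyclic. For the same reason, the preimages of the corkscrew balls on either side of the hyperplane contain corkscrew balls.
\end{proof}

The lemma covers Lipschitz and weakly Lipschitz domains, images of a ball under quasiconformal maps of $\R^n$, and planar domains bounded by finitely many disjoint quasicircles.

\section{Universal regular decomposition}\label{sec:decomp}

Throughout this section, $\Om$ is thick and has the filling property.

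\begin{proposition}\label{prop:almost}
There are extension projectors $Q^k$ on $k$-forms with $\dd Q^k-Q^{k+1}\dd\in\cA^{-\infty}$.
\end{proposition}

\begin{proof}
Put $Q^0:=Q_0$. Suppose that $Q^0,\dots,Q^k$ have been constructed, and let
\[
Z:=\dd Q^k-Q_0\dd\in\cA^1 .
\]
The operator $Z$ reads in $\Om$, and its values vanish on $\Om$. By the induction hypothesis, $Z\dd=\dd Q^k\dd\in\cA^{-\infty}$. Hence $z_\lambda:=h_\lambda Z^*\psi_\lambda$ is a molecular family supported in $\cOm$, and $(h_\lambda\partial z_\lambda)$ is negligible.

We check that $\|z_\lambda\|_2=O(\sigma_\lambda^{-\infty})$, where we may assume $\delta(x_\lambda)\ge h_\lambda$. If $x_\lambda\notin\Om$, then $z_\lambda$ vanishes on $B(x_\lambda,\delta(x_\lambda))$, which suffices. If $x_\lambda\in\Om$, let $\chi$ be a cutoff supported in that ball and equal to $1$ on the concentric ball of half the radius. Since $Z^*$ annihilates $C_c^\infty(\Om)$, we have $\|z_\lambda\|_2\lesssim h_\lambda\|(1-\chi)\psi_\lambda\|_{H^1}=O(\sigma_\lambda^{-\infty})$.

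Let $(c_\lambda)$ be given by Proposition~\ref{prop:mol}, and put $Ku:=\sum_\lambda\langle u,c_\lambda\rangle\psi_\lambda$. Then $K\in\cA^0$ reads in $\Om$, and $K\dd-Z\in\cA^{-\infty}$. Thus
\[
Q^{k+1}:=Q_0+(1-Q_0)K
\]
is an extension projector. Since $Q_0Z=0$, we obtain $Q^{k+1}\dd-\dd Q^k=(1-Q_0)(K\dd-Z)\in\cA^{-\infty}$.
\end{proof}

We write $Q$ for the family $(Q^k)$. Let $\varphi$ be an even test function equal to $1$ near the origin, and let $\Phi$ be the Fourier multiplier with symbol $\varphi$. Then $G:=\partial(-\Delta)^{-1}(1-\Phi)$ lies in $\cA^{-1}$, and $\dd G+G\dd=1-\Phi$. Therefore
\begin{equation}\label{eq:param}
Q=\dd\,GQ+GQ\,\dd+S,\qquad S:=\Phi Q+G(\dd Q-Q\dd)\in\cA^{-\infty}.
\end{equation}
Call an operator \emph{smoothing} if it is continuous from $\cS'(\Om)$ to $C^\infty(\cOm)$. Since $S$ reads in the bounded set $\Om$, it has a Schwartz kernel and induces a smoothing operator.

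\begin{theorem}\label{thm:decomp}
There are a finite-dimensional graded space $\cH\subset C^\infty(\cOm)$ of closed forms, a continuous projection $\pi:\cS'(\Om)\to\cH$ with $\pi\dd=0$, and an operator $P$ on $\cS'(\Om)$ such that
\[
u=\dd Pu+P\dd u+\pi u,\qquad u\in\cS'(\Om).
\]
The difference between $P$ and $u\mapsto(GQu)|_\Om$ is smoothing. In particular, $P$ preserves $C^\infty(\cOm)$ and gains one derivative in all Besov and Triebel--Lizorkin spaces.
\end{theorem}

\begin{proof}
Let $P_0u:=(GQu)|_\Om$. On $\cS'(\Om)$, formula~\eqref{eq:param} reads $1-S=\dd P_0+P_0\dd$, so $S$ commutes with $\dd$. The operator $S$ is compact on $L^2(\Om)$. For $\zeta\ne0$ in its resolvent set, $\zeta-S$ is also invertible on $\cS'(\Om)$, with inverse
\[
\zeta^{-1}+\zeta^{-2}S+\zeta^{-2}S(\zeta-S|_{L^2})^{-1}S .
\]
This inverse commutes with $\dd$. Hence the Riesz projection $\pi_1$ of $S$ at $\zeta=1$ is smoothing, has finite rank, and commutes with $\dd$ and $S$.

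The operator $S-\pi_1$ is smoothing and does not have the eigenvalue $1$. By the same formula, $(1-S+\pi_1)^{-1}$ is the identity plus a smoothing operator. With $P_1:=(1-S+\pi_1)^{-1}(1-\pi_1)P_0$, we get $1-\pi_1=\dd P_1+P_1\dd$.

The range of $\pi_1$ is a finite-dimensional complex. On it we can write $1=\dd\gamma+\gamma\dd+\pi_2$, where $\pi_2$ projects onto a space $\cH$ of closed forms and $\pi_2\dd=0$. Take $P:=P_1+\gamma\pi_1$ and $\pi:=\pi_2\pi_1$.
\end{proof}

For Lipschitz domains, this is the decomposition of~\cite{CM,Licht}.

\section{Universal extension of differential forms}\label{sec:ext}

\subsection{Endpoint estimates}

\begin{proposition}\label{prop:end}
Let $\Om$ be thick with the filling property. Then every extension projector $E$ is a universal extension operator.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:A}, only $W^{m,p}$ and $C^m$ remain to be considered. Call an operator a \emph{transfer} if it reads in $\Om$ and its values vanish on $\Om$.

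Let $T\in\cA^0$ be an extension projector or a transfer. Off the diagonal, its kernel $K(x,y)$ vanishes for $x\in\Om$ and for $y\in\Om'$. By continuity, it vanishes when $x$ or $y$ lies on $\partial\Om$. For $x\in\Om'$ and $y\in\Om$, both $\delta(x)$ and $\delta(y)$ are at most $|x-y|$. Proposition~\ref{prop:A}(iii) and the mean value theorem give
\[
|K(x,y)|\lesssim\frac{\min(\delta(x),\delta(y))}{|x-y|^{n+1}} .
\]
It follows that $\int_\Om|K(x,y)|\,dy\lesssim1$ and $\int_{\Om'}|K(x,y)|\,dx\lesssim1$.

For $u\in L^2$, the form $Tu=T(1_\Om u)$ lies in $L^2$. It equals $u$ or $0$ on $\Om$, and it equals $\int_\Om K(\cdot,y)u(y)\,dy$ on $\Om'$. The boundary is a null set. By density and continuity on $\cS'$, this description of $Tu$ holds for all $u\in L^1(\Om)$. Schur's test shows that $T$ is bounded on $L^p$ for $1\le p\le\infty$.

Next, we show by induction that a transfer $T\in\cA^m$ is bounded from $W^{m,p}$ to $L^p$. We may treat one scalar component $u$ at a time. By~\eqref{eq:param}, $u=GQ\,\dd u+Su$ on $\Om$, so
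\[
Tu=(TGQ)\,\dd u+TSu .
\]
Here $TGQ\in\cA^{m-1}$ is a transfer, and $TS\in\cA^{-\infty}$ is bounded on $L^p$. This completes the induction.

Finally, $\partial^\alpha E-E\partial^\alpha$ is a transfer in $\cA^{|\alpha|}$. So $E$ is bounded on every $W^{m,p}$. It is bounded on $C^m$, because $C^m$ is the closure of $\bigcap_lW^{l,\infty}$ in $W^{m,\infty}$.
\end{proof}

\begin{remark}
Rychkov's operator~\cite{Rychkov} on a bounded Lipschitz domain is patched together, with test functions, from operators $u\mapsto\sum_j\varphi_j'*(1_\omega\cdot(\varphi_j*u))$. For $j\ge1$, the kernels are dyadic dilates of Schwartz functions whose moments all vanish. Estimates of the form~\eqref{eq:taylor} show that it is an extension projector. It is therefore bounded on $W^{m,1}$, $W^{m,\infty}$, and $C^m$. Lu and Yao~\cite{LY} mention these bounds as unknown.
\end{remark}

\subsection{Sufficiency}

Assume (b). With the operators of Section~\ref{sec:decomp}, define
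\begin{equation}\label{eq:final}
E:=\dd\,QP+QP\,\dd+Q\pi .
\end{equation}
The composition of $Q$ with a smoothing operator is continuous from $\cS'(\R^n)$ to $\cS(\R^n)$, so it has a Schwartz kernel. Hence $Q\pi\in\cA^{-\infty}$ and $QP\in QGQ+\cA^{-\infty}\subset\cA^{-1}$. By Theorem~\ref{thm:decomp}, $E$ is an extension projector, and by Proposition~\ref{prop:end} it is universal. Moreover,
\[
\dd E-E\dd=\dd Q\pi .
\]
This proves (c), and (c) clearly implies (a).

Assume (b$'$). Extend a basis of $\cH$ to smooth closed forms on $U$. This defines a linear map $E_\cH:\cH\to C^\infty(U)$. The operator $(\dd\,QP+QP\,\dd)|_U+E_\cH\pi$ is a commuting extension to $U$. It differs from $E|_U$ by a continuous operator of finite rank with smooth values, so it is universal. This proves (c$'$), which implies (a$'$).

\subsection{Necessity}

Suppose that $E$ is as in (a$'$). It maps closed forms in $C^\infty(\cOm)$ to smooth closed forms on $U$. If $\chi\in C_c^\infty(U)$ equals $1$ near $\cOm$, then $\chi E$ satisfies (a), because its commutator with $\dd$ is $\dd\chi\wedge E$. So the next proposition completes the proof of Theorem~\ref{thm:main}.

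\begin{proposition}\label{prop:nec}
Condition \textup{(a)} implies that $\Om$ is thick and has the filling property, with $a$ depending only on $n$.
\end{proposition}

\begin{proof}
We regard $E$ as an operator on $\R^n$ by composing it with the restriction. Its adjoint $F:=E^*$ and the commutator $[\partial,F]$ are bounded on $H^s(\R^n)$ for all $s\in\Z$. Let $H^\infty:=\bigcap_sH^s$. We use two facts.
\begin{enumerate}
\item[(1)] If $f\in H^\infty$, then $Ff$ vanishes to infinite order outside $\Om$. Indeed, $E$ annihilates $\partial^\alpha[y]$ for $y\notin\Om$.
\item[(2)] $Ff=f$ if $f\in H^\infty$ vanishes outside $\Om$, or if $f$ is supported at one point of $\cOm$. Indeed, for $u\in H^\infty$, the form $Eu-u$ vanishes to infinite order on $\cOm$.
\end{enumerate}
Put $\|f\|_{s,\ell}:=\|(1-\ell^2\Delta)^{s/2}f\|_2$. An operator that is bounded on every $H^s$ is bounded in these norms uniformly in $0<\ell\le1$. For $s\ge0$, this holds because $\|f\|_{s,\ell}\approx\|f\|_2+\ell^s\|f\|_{H^s}$, and for $s<0$ it follows by duality.

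Fix $x\in\partial\Om$ and $r\le1$, and rescale to $x=0$, $r=1$. We keep the letter $r$ for the original radius. For $\ell\le1/r$, the rescaled operators $E$ and $F$ are uniformly bounded in $\|\cdot\|_{s,\ell}$, and $[\partial,F]$ has norm $O(r)$.

\emph{Step 1: thickness.} We work in degree zero, with $\ell=1$. Let $\chi\in C_c^\infty(B(0,1/2))$ with $\chi(0)=1$. We have $F[0]=[0]$, and $\phi_\eps\to[0]$ in $H^{-n}$. So $\langle F\phi_\eps,\chi\rangle\ge1/2$ for some $\eps$ independent of $x$ and $r$. The gradient of $F\phi_\eps$ is uniformly bounded. Hence $F\phi_\eps$ has no zero on some ball of fixed radius in $B(0,1)$. By (1), this ball lies in $\Om$. The operator $1-E$ also fixes $[0]$, and its values vanish on $\Om$. The same argument therefore gives a ball in $\Om'$.

\emph{Step 2: a first approximation.} Let $R$ be large, $r\le R^{-2}$, and let $z$ be a $k$-chain in $D(R)$ with $\M(z)=1$. Put $\beta:=\beta_1(z)$, $h:=1/(2R)$, and $\ell:=R^2$. Fix an integer $m$. Below, the exponents $C$ depend only on $n$, whereas the implicit constants may depend on $m$ and $s$.

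Let $z_0:=\phi_h*z$. Taking the cone over $z$ with vertex $0$ and mollifying, we obtain
\[
z_0=\partial T+y,\qquad\|T\|_1\le R,\qquad\|T\|_{s,h}\lesssim R^C,\qquad\|y\|_2\lesssim R^C\beta .
\]
Here $y$ is the mollified cone over $\partial z$ if $k\ge1$, and $y=z(1)\phi_h$ if $k=0$. Both $T$ and $y$ are smooth and supported in $B(0,2R)$.

Choose cutoffs $\chi_i\in C_c^\infty(B(0,(i+2)\ell))$ at scale $\ell$, equal to $1$ on $B(0,(i+1)\ell)$. The commutators $Z_i:=[\partial,\chi_iF]$ have norm $O(1/\ell)$ in $\|\cdot\|_{s,\ell}$ and in $\|\cdot\|_{s,h}$. By (2), $z_0=\chi_0Fz_0$. Hence
\[
z_0=\partial(\chi_0FT)+\chi_0Fy+z_1,\qquad z_1:=-Z_0T .
\]
By (2) again, $Z_0z_0=0$, so that $\partial z_1=Z_0\partial T=-Z_0y$. Also, $Z_0$ annihilates distributions supported at $0$. Subtract from $T$ the combination of the $\partial^\alpha[0]$, $|\alpha|<m$, that has the same moments of order less than $m$. By Taylor's formula and the Sobolev embedding, the difference has $\|\cdot\|_{-m-n,\ell}$-norm $O((R/\ell)^m\|T\|_1)$. Therefore
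\begin{equation}\label{eq:z1}
\|z_1\|_{-m-n,\ell}\lesssim R^{1-m},\qquad\|\partial z_1\|_2\lesssim R^C\beta .
\end{equation}

\emph{Step 3: iteration.} Let $S_\ell:=(1-\ell^2\Delta)^{-1}$ and $G_\ell:=\ell^2\dd S_\ell$, so that $\partial G_\ell+G_\ell\partial=1-S_\ell$. Put
\[
P_i:=\chi_iFG_\ell,\qquad K_i:=\chi_iFS_\ell-Z_iG_\ell,\qquad z_{i+1}:=K_iz_i\quad(1\le i\le m+n).
\]
Then $\partial P_i+P_i\partial=\chi_iF-K_i$, and $\|K_if\|_{s+1,\ell}\lesssim\|f\|_{s,\ell}$. Each $z_i$ is smooth, is supported in $B(0,(i+1)\ell)$, and vanishes outside $\Om$ by (1). So $\chi_iF$ fixes $z_i$ and $\partial z_i$, which gives
\[
z_i=\partial P_iz_i+P_i\partial z_i+z_{i+1},\qquad\partial z_{i+1}=K_i\partial z_i .
\]
Each step gains one derivative. Thus~\eqref{eq:z1} yields $\|z_{m+n+1}\|_2\lesssim R^{1-m}$ and $\|\partial z_i\|_2\lesssim R^C\beta$. In the norms $\|\cdot\|_{s,h}$, the operators $K_i$ and $P_i/\ell$ are uniformly bounded. Hence $c_0:=\chi_0FT+\sum_{i=1}^{m+n}P_iz_i$ satisfies
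\[
\|c_0\|_{s,h}\lesssim R^C\quad\text{for all }s\ge0,\qquad\|z_0-\partial c_0\|_2\lesssim R^{1-m}+R^C\beta .
\]

\emph{Step 4: truncation.} By (1), $c_0$ vanishes to infinite order outside $\Om$. The Sobolev embedding and Taylor's formula give $|c_0|+h|\nabla c_0|\lesssim R^C(\delta/h)^m$. Let $\theta$ be a smooth cutoff that vanishes on $\{\delta\le R^{-2}\}$, equals $1$ on $\{\delta\ge2R^{-2}\}$, and has $|\nabla\theta|\lesssim R^2$. Then $|\partial((1-\theta)c_0)|\lesssim R^{C-m}$.

For large $R$, the chain $c:=A_hz+\theta c_0$ lies in $D(R^3)$. By~\eqref{eq:moll},
\[
z-\partial c=A_h\partial z+(z_0-\partial c_0)+\partial((1-\theta)c_0).
\]
All supports lie in a ball of radius $O(R^2)$. Thus $\M(c)\lesssim R^C$ and $\M(z-\partial c)\lesssim R^{C-m}+R^C\beta$. Taking $a:=C+3$ and $m>M+C$, we obtain~\eqref{eq:fill} for large $R$.
\end{proof}

\begin{remark}
Step 1 does not use the commutator. Together with Theorem~\ref{thm:scalar}, it shows that thickness characterizes the bounded domains that have a single scalar extension operator for all Besov and Triebel--Lizorkin spaces.
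\end{remark}

\subsection{The geometric criterion}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
(i) By Proposition~\ref{prop:LA}, condition (b) holds. We claim that the natural map $\cH\to H_{\dR}(\Om)$ is bijective. By Proposition~\ref{prop:LA}(i), each class has a closed representative $u\in\cS'(\Om)$, and $u=\pi u+\dd Pu$. This gives surjectivity. Injectivity follows from Proposition~\ref{prop:LA}(ii) and $\pi\dd=0$. In particular, (b$'$) implies that $H_{\dR}(U)\to H_{\dR}(\Om)$ is onto.

Conversely, suppose that this map is onto, and let $\eta\in C^\infty(\cOm)$ be closed. Choose a smooth closed form $\omega$ on $U$ such that $\eta':=\eta-\omega|_\Om$ is exact on $\Om$. Then $\pi\eta'=0$, so $\omega+\dd QP\eta'$ is a smooth closed extension of $\eta$ to $U$. Theorem~\ref{thm:main} now applies. By Proposition~\ref{prop:LA}(i), the set $U=U_t$ is admissible for small $t$.

(ii) Combine (i) with Theorem~\ref{thm:main} and Proposition~\ref{prop:low}.

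(iii) One direction is Lemma~\ref{lem:qs}. For the other, let $\Om\subset\R^2$ be thick and locally acyclic. It is uniform by Remark~\ref{rem:uniform}. By a theorem of Martio and Sarvas~\cite{MS}, each component of $\partial\Om$ is a point or a quasicircle. There are finitely many components, since $H^1_{\dR}(\Om)$ is finite-dimensional by the proof of (i). None of them is a point, since $\partial\Om=\partial\Om'$.
\end{proof}

\section{Examples in vector calculus}\label{sec:vec}

Let $\Om\subset\R^3$ be thick and locally acyclic. It may be a Lipschitz domain, the union of two crossed bricks, or a quasiball with fractal boundary. Theorem~\ref{thm:geom} provides a neighborhood $U$ of $\cOm$ and a commuting diagram of extension operators
\[
\begin{CD}
\cS'(\Om)@>\grad>>\cS'(\Om)^3@>\curl>>\cS'(\Om)^3@>\dive>>\cS'(\Om)\\
@VVV@VVV@VVV@VVV\\
\mathcal D'(U)@>\grad>>\mathcal D'(U)^3@>\curl>>\mathcal D'(U)^3@>\dive>>\mathcal D'(U)
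\end{CD}
\]
whose vertical maps are bounded, locally in $U$, on all spaces~\eqref{eq:spaces}. In particular, one operator extends divergence-free fields to divergence-free fields in every $W^{m,p}$, $1\le p\le\infty$, and another does so for curl-free fields. If the first and second Betti numbers of $\Om$ vanish, then $U=\R^3$ is admissible. On any other bounded domain in $\R^3$, that is, one that fails to be thick or locally acyclic, no such diagram exists even on the scale $H^s$.

Finally, the density theorem of~\cite{Licht} carries over to these domains and to $p=1$. We state it in any dimension.

\begin{corollary}
Let $\Om\subset\R^n$ be thick with the filling property. Let $X$ and $Y$ be Sobolev, Besov, or Triebel--Lizorkin spaces from~\eqref{eq:spaces} with finite exponents. Then $C^\infty(\cOm,\Lambda^k)$ is dense in $\{u\in X(\Om,\Lambda^k)\mid\dd u\in Y(\Om,\Lambda^{k+1})\}$ with respect to the graph quasi-norm.
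\end{corollary}

\begin{proof}
With $E$ from~\eqref{eq:final}, we have $Eu\in X(\R^n)$ and $\dd Eu=E\dd u+\dd Q\pi u\in Y(\R^n)$. Mollification commutes with $\dd$ and converges strongly in both spaces. So $(\phi_\eps*Eu)|_\Om\to u$ in the graph quasi-norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} P.~Alestalo and J.~V\"ais\"al\"a. Uniform domains of higher order II. \emph{Ann. Acad. Sci. Fenn. Math.}, 21:411--437, 1996.

\bibitem{AHMNT} J.~Azzam, S.~Hofmann, J.~M. Martell, K.~Nystr\"om, and T.~Toro. A new characterization of chord-arc domains. \emph{J. Eur. Math. Soc.}, 19:967--981, 2017.

\bibitem{Boas} R.~P. Boas. The Stieltjes moment problem for functions of bounded variation. \emph{Bull. Amer. Math. Soc.}, 45:399--404, 1939.

\bibitem{CM} M.~Costabel and A.~McIntosh. On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.}, 265:297--320, 2010.

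\bibitem{DHK} T.~K. Dey, A.~N. Hirani, and B.~Krishnamoorthy. Optimal homologous cycles, total unimodularity, and linear programming. \emph{SIAM J. Comput.}, 40:1026--1044, 2011.

\bibitem{Federer} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{FJ} M.~Frazier and B.~Jawerth. A discrete transform and decompositions of distribution spaces. \emph{J. Funct. Anal.}, 93:34--170, 1990.

\bibitem{FJW} M.~Frazier, B.~Jawerth, and G.~Weiss. \emph{Littlewood--Paley theory and the study of function spaces}. CBMS Regional Conference Series 79, AMS, 1991.

\bibitem{GS} F.~Gmeineder and S.~Schiffer. Extensions of divergence-free fields in $L^1$-based function spaces. arXiv:2408.04513, 2024.

\bibitem{GLV} V.~M. Gol'dshtein, T.~G. Latfullin, and S.~K. Vodop'yanov. Criteria for extension of functions of the class $L^1_2$ from unbounded plane domains. \emph{Sib. Math. J.}, 20:298--301, 1979.

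\bibitem{HY} J.~Heinonen and S.~Yang. Strongly uniform domains and periodic quasiconformal maps. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 20:123--148, 1995.

\bibitem{HLZ} R.~Hiptmair, J.~Li, and J.~Zou. Universal extension for Sobolev spaces of differential forms and applications. \emph{J. Funct. Anal.}, 263:364--382, 2012.

\bibitem{Irving} C.~Irving. On the normal trace space of extended divergence-measure fields. arXiv:2503.09536, 2025.

\bibitem{Jones} P.~W. Jones. Quasiconformal mappings and extendability of functions in Sobolev spaces. \emph{Acta Math.}, 147:71--88, 1981.

\bibitem{KMPT} T.~Kato, M.~Mitrea, G.~Ponce, and M.~Taylor. Extension and representation of divergence-free vector fields on bounded domains. \emph{Math. Res. Lett.}, 7:643--650, 2000.

\bibitem{Licht19} M.~W. Licht. Smoothed projections over weakly Lipschitz domains. \emph{Math. Comp.}, 88:179--210, 2019.

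\bibitem{Licht} M.~W. Licht. Universal extension operators for de Rham complexes on bounded Lipschitz domains. arXiv:2611.39464, 2026.

\bibitem{LY} H.~Lu and L.~Yao. On Seeley-type universal extension operators for the upper half space. arXiv:2211.15567, 2022.

\bibitem{MS} O.~Martio and J.~Sarvas. Injectivity theorems in plane and space. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 4:383--401, 1979.

\bibitem{Meyer} Y.~Meyer and R.~Coifman. \emph{Wavelets: Calder\'on--Zygmund and multilinear operators}. Cambridge University Press, 1997.

\bibitem{NP} E.~Nilsson and S.~Pitassi. Uniformly bounded cochain extensions and uniform Poincar\'e inequalities. arXiv:2604.04927, 2026.

\bibitem{Rogers} L.~G. Rogers. Degree-independent Sobolev extension on locally uniform domains. \emph{J. Funct. Anal.}, 235:619--665, 2006.

\bibitem{Rychkov} V.~S. Rychkov. On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains. \emph{J. London Math. Soc.}, 60:237--257, 1999.

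\bibitem{Triebel06} H.~Triebel. \emph{Theory of function spaces III}. Birkh\"auser, 2006.

\bibitem{Triebel08} H.~Triebel. \emph{Function spaces and wavelets on domains}. European Mathematical Society, 2008.

\end{thebibliography}

\end{document}
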